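\documentclass[12pt]{amsproc}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Bounds for commuting probability]{Quantitative structure of approximate subgroups with high commuting probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given subsets $U,V$ of a finite group $G$, let $\pr(U,V)$ be the proportion of commuting pairs in $U\times V$. Detomi, Morigi and Shumyatsky described, with unspecified bounds, the $K$-approximate subgroups $A$ for which $\pr(A,G)$ or $\pr(A,A)$ is at least $\epsilon$. We prove the following stronger statements, in which $K\ge2$, $\epsilon\le1/2$, and $c$ depends only on an arbitrary $\eta>0$.\medskip

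\noindent Theorem 1.1: If $\pr(A,G)\ge\epsilon$, then there are subgroups $H,T$ such that $[G:T]\le c/\epsilon$, $|[T,H]|\le c\epsilon^{-1-\eta}$, and $A$ meets at most $K^c\epsilon^{-c\min\{\log K,\log(1/\epsilon)\}}$ left cosets of $H$.\medskip

\noindent Theorem 1.2: If $\pr(A,A)\ge\epsilon$, then $A$ meets at most $K^{c\log(1/\epsilon)}$ left cosets of a subgroup $C$ with $|C'|\le c\epsilon^{-1-\eta}$.\medskip

Examples show that the bounds on $[G:T]$ and on the commutator subgroups are optimal apart from $c$ and $\eta$, and that $K^{c\log(1/\epsilon)}$ is optimal apart from $c$ when $\epsilon\le1/\log K$. We also obtain a polynomial form of P.~M.~Neumann's theorem: every finite group $G$ has a subgroup $C$ with $[G:C]\,|C'|\le\pr(G,G)^{-3}$.
\end{abstract}
\maketitle

\section{Introduction}

For nonempty subsets $U,V$ of a finite group $G$, put
\[\pr(U,V)=\frac{|\{(x,y)\in U\times V\mid xy=yx\}|}{|U|\,|V|}.\]
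P.~M.~Neumann \cite{neumann} showed that a lower bound $\pr(G,G)\ge\epsilon$ forces $G$ to have a normal subgroup whose index and commutator subgroup are bounded in terms of $\epsilon$. Detomi and Shumyatsky \cite[Proposition 1.2]{DS} extended this to the condition $\pr(L,G)\ge\epsilon$, where $L$ is a subgroup. The resulting bounds are large: the proofs in \cite{DS} and \cite{eberhard} go through a subgroup whose class sizes are bounded by $(2/\epsilon)^{6/\epsilon}$. Polynomial bounds are known in two related problems. Guralnick and Robinson \cite{GR}, using the classification of finite simple groups, bounded the index of the Fitting subgroup by $\epsilon^{-2}$. For bilinear maps of vector spaces, the polynomial analogue of Neumann's theorem is the linear relation between slice rank and analytic rank \cite{AKZ,CM,lampert}.

Following Tao \cite{tao}, call $A\subseteq G$ a $K$-approximate subgroup if $1\in A=A^{-1}$ and $A^2$ is covered by at most $K$ left translates of $A$. Here $A^j$ is the set of products of $j$ elements of $A$. See \cite{bgt,tointon} for the general theory. For a subgroup $H$ we denote by $[A:H]$ the number of left cosets of $H$ that meet $A$.

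Detomi, Morigi and Shumyatsky \cite{DMS} proved two theorems on a $K$-approximate subgroup $A$. If $\pr(A,G)\ge\epsilon$, then $A$ has large intersection with an approximate subgroup $B$ such that $[T,\langle B\rangle]$ is small for some normal subgroup $T$ of small index. If $\pr(A,A)\ge\epsilon$, then $[A:C]$ and $|C'|$ are small for some subgroup $C$. All their bounds are unspecified functions of both $\epsilon$ and $K$, and we are not aware of any later improvement.

The aim of this paper is to find out how large these quantities really are. It turns out that the index of $T$ and the orders of the commutator subgroups need not depend on $K$ at all, and can be taken to be roughly $1/\epsilon$. The parameter $K$ affects only the number of cosets. Since $K$ may always be increased and $\epsilon$ decreased, in statements on approximate subgroups we assume that $K\ge2$ and $0<\epsilon\le1/2$. Logarithms are natural.

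\begin{theorem}\label{main}
For every $\eta\in(0,1]$ there is $c=c(\eta)$ with the following property. If $A$ is a $K$-approximate subgroup of a finite group $G$ and $\pr(A,G)\ge\epsilon$, then $G$ has subgroups $H\le T$ such that
\begin{enumerate}[(i)]
\item $[A:H]\le K^c\,\epsilon^{-c\min\{\log K,\,\log(1/\epsilon)\}}$, and
\item $[G:T]\le c/\epsilon$ and $|[T,H]|\le c\,\epsilon^{-1-\eta}$.
\end{enumerate}
\end{theorem}

The bound in (i) is polynomial in $1/\epsilon$ for fixed $K$, and for fixed $\epsilon$ it is polynomial in $K$ of degree independent of $\epsilon$. Corollary \ref{normal} gives the result in the exact form of \cite[Theorem 1.1]{DMS}, with $T$ normal. The index of $T$ then becomes $\lfloor c/\epsilon\rfloor!$, and a factorial cannot be avoided.

Under the hypothesis $\pr(A,A)\ge\epsilon$ we obtain the following.

\begin{theorem}\label{main2}
For every $\eta\in(0,1]$ there is $c=c(\eta)$ with the following property. If $A$ is a $K$-approximate subgroup of a finite group $G$ and $\pr(A,A)\ge\epsilon$, then $G$ has a subgroup $C$ such that
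\begin{enumerate}[(i)]
\item $[A:C]\le K^{c\log(1/\epsilon)}$ and $|C\cap A^2|\ge K^{-c\log(1/\epsilon)}|A|$, and
\item $|C'|\le c\,\epsilon^{-1-\eta}$.
\end{enumerate}
\end{theorem}

Polynomial bounds appear to be new even for genuine subgroups. In that case they are explicit.

\begin{theorem}\label{groups}
Let $G$ be a finite group, and let $\epsilon,\eta>0$.
\begin{enumerate}[(a)]
\item If $\pr(G,G)\ge\epsilon$, then $[G:C]\,|C'|\le\epsilon^{-3}$ for some $C\le G$.
\item If $L\le G$ and $\pr(L,G)\ge\epsilon$, then there are subgroups $T\le G$ and $H\le L\cap T$ such that
\[[G:T]\le 3/\epsilon,\qquad |[T,H]|\le(3/\epsilon)^{1+\eta},\qquad [L:H]\le(3/\epsilon)^{2+1/\eta}.\]
\end{enumerate}
\end{theorem}

We do not claim that $C$ is normal. Every subgroup $C$ satisfies $\pr(G,G)\ge[G:C]^{-2}|C'|^{-1}$, so (a) shows that $1/\pr(G,G)$ and $\min_C[G:C]\,|C'|$ are polynomially equivalent. None of our proofs uses the classification of finite simple groups.

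The converse statements in \cite{DMS} have polynomial bounds, so one might expect Theorem \ref{main2} to hold with $[A:C]$ polynomial in $K/\epsilon$. This is false, however large $|C'|$ is allowed to be, and the bound in Theorem \ref{main2}(i) has the right shape.

\begin{proposition}\label{sharp}
Let $K\ge16$, $0<\epsilon\le\min\{10^{-7},1/\log K\}$ and $s\ge1$. There is a $K$-approximate subgroup $A$ of a finite group $G$ such that $\pr(A,A)\ge\epsilon$ and
\[|C\cap A^2|\le3K^{-\log(1/\epsilon)/40}|A|\]
for every subgroup $C\le G$ with $|C'|\le s$.
\end{proposition}

Examples \ref{ex1} and \ref{ex2} show that parts (ii) of both main theorems are optimal apart from $c$ and $\eta$. Three points are not settled here: whether the bound in Theorem \ref{main}(i) can be lowered to $(K/\epsilon)^c$, whether Theorem \ref{main2}(i) remains sharp for $\epsilon>1/\log K$, and whether one can take $\eta=0$.

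Section 2 collects the tools and proves Theorem \ref{groups}. Theorems \ref{main} and \ref{main2} are proved in Section 3. Section 4 contains the lower bounds.

\section{General comments on entropy and on subgroups}

If $L$ is a subgroup and $U$ a nonempty subset of $G$, then
\begin{equation}\label{mono}
\pr(L,U)=\frac1{|U|}\sum_{y\in U}\frac1{|y^L|}.
\end{equation}
In particular, $\pr(L,U)$ does not decrease when $L$ is replaced with a subgroup of $L$. We also have $[A:H]\le[A:L][L:H]$ for $H\le L$, and $[A:L_1\cap L_2]\le[A:L_1][A:L_2]$. The next facts are standard.

\begin{lemma}\label{basic}
Let $A$ be a $K$-approximate subgroup of $G$, and let $L\le G$.
\begin{enumerate}[(a)]
\item $A^4\cap L$ is covered by at most $K^3$ left translates of $A^2\cap L$.
\item If a nonempty set $V\subseteq A^2$ lies in one left coset of $L$, then $[A:L]\le K^4|A|/|V|$.
\item $|A^2\cap L|\ge|A|/[A:L]$.
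\end{enumerate}
\end{lemma}
\begin{proof}
The set $A^j$ is covered by at most $K^{j-1}$ left translates $gA$. If $x\in gA\cap L$, then $gA\cap L\subseteq x(A^2\cap L)$, which gives (a). In (b) we have $V^{-1}V\subseteq A^4\cap L$. As $a\in A$ runs through representatives of distinct left cosets of $L$, the sets $aV^{-1}V$ are therefore disjoint subsets of $A^5$. For (c), note that $a^{-1}(A\cap aL)\subseteq A^2\cap L$ for every $a\in A$.
\end{proof}

All random variables below take finitely many values. We write $\HH$ for Shannon entropy, $\II$ for mutual information, $\DD(\cdot\,\|\,\cdot)$ for relative entropy, and $\|\mu-\nu\|=\max_S|\mu(S)-\nu(S)|$ for total variation distance. We use the chain rule, the data processing inequality, and Pinsker's inequality $2\|\mu-\nu\|^2\le\DD(\mu\|\nu)$; see \cite{CT}. By Jensen's inequality,
\begin{equation}\label{renyi}
\max_x\mu(x)\ge\sum_x\mu(x)^2\ge e^{-\HH(\mu)}\ge\frac1{|\supp\mu|}.
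\end{equation}

The first lemma rests on Ball's principle that a convolution of extremizers of a Brascamp--Lieb inequality is an extremizer. Bennett and Jeong \cite[Section 6]{BJ} applied this principle to homomorphisms of finite groups. Averaging over all points makes it work for arbitrary actions.

\begin{lemma}\label{ball}
Let a finite group $\Gamma$ act on a finite nonempty set $\Omega$, and let $t\ge0$. For a random element $X$ of $\Gamma$ put
\[h(X)=\frac1{|\Omega|}\sum_{\omega\in\Omega}\HH(X\omega),\qquad\Phi(X)=\HH(X)-t\,h(X).\]
Then $\Phi$ attains its maximum at the uniform distribution on a normal subgroup of $\Gamma$.
\end{lemma}
\begin{proof}
Let $X,Y$ be independent. Since $\sum_\omega\PP(Y\omega=\omega')=1$ for every $\omega'$, the average of $\HH(XY\omega\mid Y\omega)$ over $\omega$ is $h(X)$. Moreover,
\begin{align*}
\HH(Y\omega)+\HH(XY\omega\mid Y\omega)&=\HH(XY\omega)+\HH(Y\omega\mid XY\omega)\\
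&\ge\HH(XY\omega)+\HH(Y\omega\mid XY).
\end{align*}
Let $Y_z$ denote $Y$ conditioned on $XY=z$. Averaging over $\omega$ gives
\[h(X)+h(Y)\ge h(XY)+\sum_z\PP(XY=z)\,h(Y_z).\]
With $\HH$ in place of $h$ this is an equality. Hence
\[\Phi(X)+\Phi(Y)\le\Phi(XY)+\sum_z\PP(XY=z)\,\Phi(Y_z),\]
so the product of two independent maximizers is a maximizer.

By compactness there is a maximizer $X$ of largest entropy. As $\Phi(aXb)=\Phi(X)$ for $a,b\in\Gamma$, we may assume that $1\in\supp X$. Let $g\in\Gamma$, and let $X'$ be an independent copy of $X^g$. Then $X'X$ is a maximizer, so $\HH(X'X)\le\HH(X)=\HH(X'X\mid X')$. Thus $X'X$ is independent of $X'$. This means that the law of $X$ is invariant under left multiplication by every element of $(\supp X)^g$. It is therefore the uniform distribution on the normal closure of $\supp X$.
\end{proof}

Schlichting \cite{schlichting} and Bergman and Lenstra \cite{BL} proved that a subgroup which is close to all its conjugates is close to a normal subgroup. For finite groups the lemma gives this with polynomial bounds.

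\begin{proposition}\label{schl}
Let $\Lambda$ be a subgroup of a finite group $\Gamma$, let $b$ be the average of $\log[\Lambda:\Lambda\cap\Lambda^g]$ over $g\in\Gamma$, and let $\eta>0$. Then $\Gamma$ has a normal subgroup $S$ such that
\[[S:S\cap\Lambda]\,[\Lambda:S\cap\Lambda]^\eta\le e^{(1+\eta)b}.\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{ball} with $\Omega=\Gamma/\Lambda$ and $t=1+1/\eta$, and compare the resulting normal subgroup $S$ with the uniform distribution on $\Lambda$:
\[\log|S|-t\log[S:S\cap\Lambda]\ge\log|\Lambda|-tb.\]
Subtract $\log|S\cap\Lambda|$ from both sides and multiply by $\eta$.
\end{proof}

Commutators enter through a diagonal subgroup.

\begin{corollary}\label{diag}
Let $L$ be a subgroup of a finite group $T$, let $n$ be the average of $|y^L|$ over $y\in T$, and let $\eta>0$. There is $H\le L$ such that $|[T,H]|\,[L:H]^\eta\le n^{1+\eta}$.
\end{corollary}
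\begin{proof}
Take $\Gamma=T\times L$ and $\Lambda=\{(x,x)\mid x\in L\}$. For $g=(y,l)$ we have $[\Lambda:\Lambda\cap\Lambda^g]=[L:C_L(l^{-1}y)]$, so $b\le\log n$. Let $S$ be given by Proposition \ref{schl}, and put $H=\{x\in L\mid(x,x)\in S\}$. Then $[L:H]=[\Lambda:S\cap\Lambda]$. Being normal, $S$ contains $[(y,1),(x,x)]=([y,x],1)$ for all $y\in T$ and $x\in H$. So $[T,H]\times1$ is a subgroup of $S$ meeting $\Lambda$ trivially, and $|[T,H]|\le[S:S\cap\Lambda]$.
\end{proof}

To use the corollary we need a subgroup on which the class sizes are small on average. The centralizer of one member of a random commuting pair will do. A similar choice is made for bilinear maps in \cite{lampert}.

\begin{lemma}\label{cent}
Let $X$ be a random element of $G$, let $p(y)=\PP(X\in C_G(y))$, and let $\theta$ be the average of $p$ on $G$. There is a subgroup $T$, on which $p$ is positive, such that
\[[G:T]+\frac2{|T|}\sum_{y\in T}\frac1{p(y)}\le\frac3\theta.\]
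\end{lemma}
\begin{proof}
Give each commuting pair $(x,y)\in G\times G$ the probability $\PP(X=x)/(\theta|G|)$. The two marginals are $\PP(X=x)/(\theta[G:C_G(x)])$ and $p(y)/(\theta|G|)$. Hence the expectation of $[G:C_G(x)]+2/p(y)$ is at most $3/\theta$. Given $x$, the element $y$ is uniform on $C_G(x)$. So we can take $T=C_G(x)$ for a suitable $x\in\supp X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
In (a) put $L=G$. Apply Lemma \ref{cent} with $X$ uniform on $L$, so that $p(y)=1/|y^L|$ and $\theta\ge\epsilon$. Let $m=[G:T]$, and let $n$ be the average of $|y^L|$ on $T$. Then $m+2n\le3/\epsilon$. Corollary \ref{diag}, applied to $L\cap T\le T$, gives $H\le L\cap T$ with
\[|[T,H]|\,[L\cap T:H]^\eta\le n^{1+\eta}.\]
Since $[L:L\cap T]\le m$, this proves (b). For (a) take $\eta=1$ and $C=H$. Then $C'\le[T,H]$, and $[G:C]\,|C'|\le mn^2\le((m+2n)/3)^3\le\epsilon^{-3}$.
\end{proof}

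We end the section with a lemma that recognizes a subgroup from a nearly invariant distribution. It is an entropy version of a familiar gap argument; compare \cite{fournier,taoentropy}.

\begin{lemma}\label{near}
Let $0<\tau\le1/100$. Suppose that $\xi,\xi'$ are random elements of a finite group such that $\xi$, $\xi'$ and $\xi\xi'$ have the same law $\nu$, and $\II(\xi;\xi')\le\tau^2/2$. Then there is a subgroup $S$ such that $\nu(S)\ge4/5$ and the set $J=\{x\mid\nu(x)>2/|S|\}$ satisfies $\nu(J)\le20\tau$.
\end{lemma}
\begin{proof}
We have $\II(\xi;\xi\xi')=2\HH(\nu)-\HH(\xi,\xi')=\II(\xi;\xi')$. Let $\nu_x$ be the law of $\xi'$ given $\xi=x$. By Pinsker's inequality, both $\EE\|\nu_\xi-\nu\|$ and $\EE\|\xi\nu_\xi-\nu\|$ are at most $\tau/2$. So the function $\phi(x)=\|x\nu-\nu\|$ satisfies $\EE\phi(\xi)\le\tau$. Also $\phi(x^{-1})=\phi(x)$ and $\phi(xy)\le\phi(x)+\phi(y)$.

The set $B=\{x\mid\phi(x)\le5\tau\}$ has $\nu(B)\ge4/5$. If $\phi(x)\le1/2$, then $\nu(xB)\ge3/10$, so $xB$ meets $B$ and $\phi(x)\le10\tau$. As $20\tau\le1/2$, it follows that $S=\{x\mid\phi(x)\le10\tau\}$ is a subgroup, and it contains $B$. The measure $\bar\nu=|S|^{-1}\sum_{x\in S}x\nu$ is at most $1/|S|$ at each point. Therefore $\nu(J)/2\le\nu(J)-\bar\nu(J)\le\|\nu-\bar\nu\|\le10\tau$.
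\end{proof}

\section{Proof of the main results}

To pass from approximate subgroups to subgroups we minimize an entropic Ruzsa distance with a penalty term, and compare the minimizer with its conditionings. This strategy is taken from the work of Gowers, Green, Manners and Tao \cite{GGMT} on abelian groups. Here we condition on cosets of arbitrary subgroups.

Let $A$ be a nonempty subset of $G$, and let $0<\lambda<1$. For independent random elements $X,Y$ of $A$ put
\[F(X,Y)=2\HH(XY^{-1})-(1+\lambda)\big(\HH(X)+\HH(Y)\big).\]
A pair minimizing $F$ will be called a \emph{$\lambda$-minimal pair in $A$}. Such pairs exist by compactness. If $(X,Y)$ is one, then so is $(Y,X)$.

\begin{lemma}\label{minimal}
Suppose that $|AA^{-1}|\le K|A|$. Let $(X,Y)$ be a $\lambda$-minimal pair in $A$, and put $Z=XY^{-1}$.
\begin{enumerate}[(a)]
\item Both $\HH(X)$ and $\HH(Y)$ are at least $\log|A|-2\lambda^{-1}\log K$.
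\item Let $\mathcal E$ be an event of probability $p>0$ determined by $X$, and let $Z'$ be $Z$ conditioned on $\mathcal E$. Then
\[2\DD(Z'\|Z)\le(1+\lambda)\log(1/p).\]
\item If, in addition, $\mathcal E$ is the event $X\omega=\xi$ for points $\omega,\xi$ of a $G$-set, then
\[2\DD(Z'\|Z)+(1-\lambda)\HH(Y\omega)\le(1+\lambda)\log(1/p).\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\HH(Z)\ge\max\{\HH(X),\HH(Y)\}$. Comparison with two uniform elements of $A$ gives
\[-\lambda\big(\HH(X)+\HH(Y)\big)\le F(X,Y)\le2\log K-2\lambda\log|A|.\]
Both entropies are at most $\log|A|$, so (a) follows.

Let $\mu$ and $\pi$ be the laws of $X$ and $Z$. Let $X'$ be independent of $Y$, with law $\mu'$ supported in $\supp\mu$, and put $Z'=X'Y^{-1}$. Then
\[F(X',Y)=\ell(\mu')+(1+\lambda)\DD(X'\|X)-2\DD(Z'\|Z),\]
where
\[\ell(\mu')=-2\EE\log\pi(Z')+(1+\lambda)\big(\EE\log\mu(X')-\HH(Y)\big)\]
is an affine function of $\mu'$. For small $s$ of either sign, $\mu+s(\mu'-\mu)$ is a probability distribution on $A$, and for it both relative entropies are $O(s^2)$. Minimality therefore forces $\ell(\mu')=\ell(\mu)=F(X,Y)$. Taking $X'$ to be $X$ conditioned on $\mathcal E$, we get
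\begin{equation}\label{variation}
F(X',Y)-F(X,Y)=(1+\lambda)\log(1/p)-2\DD(Z'\|Z).
\end{equation}
The left side is nonnegative, which proves (b).

In (c) we have $Z'^{-1}\xi=Y\omega$, so $Y\omega$ is a function of $Z'$ as well as of $Y$. Let $Y_\zeta$ be $Y$ conditioned on $Y\omega=\zeta$. The chain rule gives
\[F(X',Y)=(1-\lambda)\HH(Y\omega)+\sum_\zeta\PP(Y\omega=\zeta)F(X',Y_\zeta).\]
Each $F(X',Y_\zeta)$ is at least $F(X,Y)$, so (c) follows from \eqref{variation}.
\end{proof}

The next proposition is the main step. It says that a large part of a set of small doubling carries a distribution which detects the index of every subgroup, down to the scale $\epsilon$.

\begin{proposition}\label{tech}
There is an absolute constant $c_0$ with the following property. Let $A$ be a nonempty subset of a finite group $G$ with $|AA^{-1}|\le K|A|$, and let $0<\epsilon\le1/2$. Then there are a subgroup $L$ and a random element $X$ of $A$, supported in one left coset of $L$, such that
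\begin{itemize}
\item $|\supp X|\ge K^{-c_0\log(1/\epsilon)}|A|$,
\item $[L:L\cap\Lambda]\le3/\PP(X\in\Lambda)$ for every subgroup $\Lambda\le G$ with $\PP(X\in\Lambda)\ge\epsilon$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\delta=10^{-3}$, $m_1=\log(3/(\delta\epsilon))$ and $\lambda=\delta^3/(2m_1)$. Let $(X,Y)$ be a $\lambda$-minimal pair in $A$, let $Z=XY^{-1}$, and let
\[L=\langle x^{-1}x'\mid x,x'\in\supp X\rangle.\]
The first assertion follows from Lemma \ref{minimal}(a) and \eqref{renyi}.

Fix $\Lambda$ with $\PP(X\in\Lambda)\ge\epsilon$, and let $o$ be the point $\Lambda$ of $\Omega=G/\Lambda$. For $\omega,\xi\in\Omega$ denote by
\[P_\omega,\quad Q_\omega,\quad R_\xi,\quad R'_\xi\]
the laws of $X\omega$, $Y\omega$, $Z^{-1}\xi$ and $Z\xi$, respectively. Let $e^{-m(\omega)}$ be the largest value taken by $P_\omega$ or $Q_\omega$, and call $\omega$ \emph{tame} if $m(\omega)\le m_1$. We have
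\begin{equation}\label{base}
e^{m(o)}\le1/\PP(X\in\Lambda)\le1/\epsilon,
\end{equation}
so $o$ is tame. We will construct an $L$-invariant set of size at most $3e^{m(o)}$ containing $o$. The construction is symmetric under interchanging $X$ with $Y$, $P$ with $Q$, and $R$ with $R'$.
\medskip

\emph{Step 1: the laws of tame points are nearly equal or nearly disjoint.} Let $\omega$ be tame, $m=m(\omega)$ and $\rho=(1+\lambda)/(1-\lambda)$. Suppose, say, that $P_\omega$ takes the value $e^{-m}$. Lemma \ref{minimal}(c) gives $\HH(Q_\omega)\le\rho m$. By \eqref{renyi}, $Q_\omega$ takes a value at least $e^{-\rho m}$, and the same lemma for $(Y,X)$ gives $\HH(P_\omega)\le\rho^2m$. Thus in all cases
\begin{equation}\label{flat}
m\le\HH(P_\omega),\ \HH(Q_\omega)\le(1+5\lambda)m.
\end{equation}

Conditioned on $X\omega=\xi$, the point $Z^{-1}\xi$ has law $Q_\omega$. By data processing and Pinsker's inequality, the relative entropy in Lemma \ref{minimal}(c) is at least $2\|Q_\omega-R_\xi\|^2$. Averaging over $\xi$ with respect to $P_\omega$, we obtain
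\[4\,\EE\|R_{X\omega}-Q_\omega\|^2\le(1+\lambda)\HH(P_\omega)-(1-\lambda)\HH(Q_\omega)\le8\lambda m\le4\delta^3.\]
Markov's inequality and symmetry now show that, for tame $\omega$,
\begin{equation}\label{typical}
\PP\big(\|R_{X\omega}-Q_\omega\|>\delta\big)\le\delta,\qquad\PP\big(\|R'_{Y\omega}-P_\omega\|>\delta\big)\le\delta.
\end{equation}

Define
\[\Sigma=\{\omega\text{ tame}\mid\|P_\omega-P_o\|\le2\delta\text{ and }\|Q_\omega-Q_o\|\le2\delta\}.\]
Then $o\in\Sigma$, and we claim that
\begin{equation}\label{gap}
\text{if $\omega$ is tame and $\|Q_\omega-Q_o\|<1-2\delta$, then $\omega\in\Sigma$.}
\end{equation}
Indeed, by \eqref{typical} the set of $\xi$ with $\|R'_\xi-P_\omega\|\le\delta$ has $Q_\omega$-measure at least $1-\delta$, and the set of $\xi$ with $\|R'_\xi-P_o\|\le\delta$ has $Q_o$-measure at least $1-\delta$. These sets must meet, so $\|P_\omega-P_o\|\le2\delta$. The symmetric argument then gives $\|Q_\omega-Q_o\|\le2\delta$.
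\medskip

\emph{Step 2: approximate images of $\Sigma$.} Put
\[\Sigma_X=\{\xi\mid\|R_\xi-Q_o\|\le1/2\},\qquad\Sigma_Y=\{\xi\mid\|R'_\xi-P_o\|\le1/2\}.\]
Let $m=m(o)$. Since $0\le Q_o\le e^{-m}$, for $\xi\in\Sigma_X$ we get from \eqref{renyi} and \eqref{flat} that
\[\sum_\zeta R_\xi(\zeta)Q_o(\zeta)\ge\sum_\zeta Q_o(\zeta)^2-\frac{e^{-m}}2\ge e^{-m}\Big(e^{-5\lambda m}-\frac12\Big)\ge\frac{e^{-m}}3.\]
The sum of the left side over all $\xi\in\Omega$ is $1$, because $\sum_\xi R_\xi(\zeta)=1$ for every $\zeta$. Hence, using symmetry,
\begin{equation}\label{size}
|\Sigma_X|,\ |\Sigma_Y|\le3e^{m(o)}\le3/\epsilon.
\end{equation}

Next we show that for \emph{every} $\omega\in\Omega$,
\begin{equation}\label{forward}
\PP\big(1_{\Sigma_X}(X\omega)\ne1_\Sigma(\omega)\big)\le\delta,\qquad\PP\big(1_{\Sigma_Y}(Y\omega)\ne1_\Sigma(\omega)\big)\le\delta.
\end{equation}
It suffices to prove the first inequality. For $\omega\in\Sigma$ it follows from \eqref{typical}. It remains to show that $P_\omega(\Sigma_X)>\delta$ implies $\omega\in\Sigma$. Such a point $\omega$ is tame by \eqref{size}. By \eqref{typical}, some $\xi\in\Sigma_X$ satisfies $\|R_\xi-Q_\omega\|\le\delta$. Then $\|Q_\omega-Q_o\|\le1/2+\delta$, and \eqref{gap} applies.

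For $\xi\in\Omega$ let $\mathcal E_\xi$ be the event $1_\Sigma(X^{-1}\xi)\ne1_{\Sigma_X}(\xi)$, and let $u_\xi=\PP(\mathcal E_\xi)$. Put $a=\PP(X^{-1}\xi\in\Sigma)$. Since $R_\xi=\EE\,Q_{X^{-1}\xi}$, the definition of $\Sigma$ and \eqref{forward} give
\[1-a-2\delta\le Q_o(\Sigma_Y)-R_\xi(\Sigma_Y)\le\|R_\xi-Q_o\|\le1-a+2\delta.\]
Now $u_\xi=1-a$ if $\xi\in\Sigma_X$, and $u_\xi=a$ otherwise. In both cases
\begin{equation}\label{half}
u_\xi\le1/2+2\delta.
\end{equation}

\emph{Step 3: the errors vanish.} Put
\[w_\xi=\PP\big(1_{\Sigma_Y}(Z^{-1}\xi)\ne1_\Sigma(X^{-1}\xi)\big).\]
As $Z^{-1}\xi=Y(X^{-1}\xi)$, \eqref{forward} shows that this event has probability at most $\delta$ conditionally on each value of $X$. We claim that $u_\xi\le w_\xi/2$.

We may assume that $u_\xi>0$. Let $\mathcal F$ be the event $1_{\Sigma_Y}(Z^{-1}\xi)\ne1_{\Sigma_X}(\xi)$, which is determined by $Z$. Then $v=\PP(\mathcal F)\le u_\xi+w_\xi$, while $q=\PP(\mathcal F\mid\mathcal E_\xi)\ge1-\delta$. Lemma \ref{minimal}(b) and data processing yield
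\begin{align*}
\frac{1+\lambda}2\log\frac1{u_\xi}&\ge q\log\frac qv+(1-q)\log\frac{1-q}{1-v}\\
&\ge(1-\delta)\log\frac1v-0.008,
\end{align*}
because the binary entropy of $\delta$ is less than $0.008$. Thus $v\ge0.99\,u_\xi^{3/5}$. By \eqref{half}, $u_\xi\le0.77\,u_\xi^{3/5}$, and so $w_\xi\ge u_\xi^{3/5}/5$. Since $w_\xi\le\delta$,
\[u_\xi\le(5w_\xi)^{5/3}\le5^{5/3}\delta^{2/3}w_\xi\le w_\xi/2,\]
as claimed.

We have $\sum_\xi u_\xi=\EE|X\Sigma\mathbin\triangle\Sigma_X|$. Substituting $\omega=X^{-1}\xi$ inside the expectation, we also see that $\sum_\xi w_\xi=\EE|Y\Sigma\mathbin\triangle\Sigma_Y|$. Therefore
\[\EE|X\Sigma\mathbin\triangle\Sigma_X|\le\tfrac12\,\EE|Y\Sigma\mathbin\triangle\Sigma_Y|.\]
The same holds with $X$ and $Y$ interchanged, so both expectations are zero. Hence $x\Sigma=\Sigma_X$ for all $x\in\supp X$, and $\Sigma$ is $L$-invariant. It follows that $[L:L\cap\Lambda]=|Lo|\le|\Sigma|=|\Sigma_X|$. Now use \eqref{size} and \eqref{base}.
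\end{proof}

We can now replace an approximate subgroup with a subgroup while losing only a constant factor in the commuting probability.

\begin{proposition}\label{transfer}
There is an absolute constant $c_1$ with the following property. Let $A$ be a $K$-approximate subgroup and $U$ a nonempty subset of a finite group $G$, with $\pr(A,U)\ge\epsilon$. Then there is a subgroup $L$ such that $\pr(L,U)\ge\epsilon/36$ and $[A:L]\le K^{c_1\log(1/\epsilon)}$.
\end{proposition}
\begin{proof}
We first find a set, with doubling constant independent of $\epsilon$, each of whose elements commutes with many elements of $U$. Put $D=A^2$ if $\pr(A^2,U)\ge\pr(A,U)$, and $D=A$ otherwise. Then $\pr(D,U)\ge\epsilon$ and
\[\sum_{y\in U}|C_{D^2}(y)|\le K^3\sum_{y\in U}|C_D(y)|.\]
This follows from Lemma \ref{basic}(a) in the first case, and from $|A^2|\le K|A|$ in the second. For a uniformly chosen commuting pair $(x,y)\in D\times U$, each of the quantities
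\[\frac{\epsilon|D|}{|C_D(y)|},\qquad\frac{|C_{D^2}(y)|}{K^3|C_D(y)|},\qquad\frac{\epsilon|U|}{|C_U(x)|}\]
has expectation at most $1$. Given $y$, the element $x$ is uniform on $C_D(y)$. So we can fix $y_0\in U$ for which the first two quantities are at most $3$, and the third has average at most $3$ over $x\in C_D(y_0)$. The set
\[A_1=\{x\in C_D(y_0)\mid|C_U(x)|\ge\epsilon|U|/6\}\]
contains at least half of $C_D(y_0)$, and $A_1A_1^{-1}\subseteq C_{D^2}(y_0)$. Thus
\[A_1\subseteq A^2,\qquad|A_1|\ge\epsilon|A|/6,\qquad|A_1A_1^{-1}|\le6K^3|A_1|.\]

Apply Proposition \ref{tech} to $A_1$, with $\epsilon/12$ in place of $\epsilon$, to get $X$ and $L$. The function $p(y)=\PP(X\in C_G(y))$ has average at least $\epsilon/6$ on $U$, and $1/|y^L|\ge(p(y)-\epsilon/12)/3$ for every $y$. By \eqref{mono}, $\pr(L,U)\ge\epsilon/36$. Lemma \ref{basic}(b) with $V=\supp X$ gives
\[[A:L]\le6\epsilon^{-1}K^4(6K^3)^{c_0\log(12/\epsilon)}.\]
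This has the required form because $K\ge2$ and $\epsilon\le1/2$.
\end{proof}

We come to the main theorems, which we recall before proving them. In the rest of this section implied constants depend only on $\eta$.
\medskip

{\bf Theorem \ref{main}.} {\it If $A$ is a $K$-approximate subgroup of a finite group $G$ and $\pr(A,G)\ge\epsilon$, then $G$ has subgroups $H\le T$ such that
\begin{enumerate}[(i)]
\item $[A:H]\le K^c\,\epsilon^{-c\min\{\log K,\,\log(1/\epsilon)\}}$, and
\item $[G:T]\le c/\epsilon$ and $|[T,H]|\le c\,\epsilon^{-1-\eta}$,
\end{enumerate}
where $c$ depends only on $\eta\in(0,1]$.}

\begin{proof}
We give two constructions satisfying (ii). For the first, apply Proposition \ref{transfer} with $U=G$, and then apply Theorem \ref{groups}(b) to the resulting subgroup $L$. This gives (ii), together with
\[[A:H]\le K^{c_1\log(1/\epsilon)}(108/\epsilon)^{2+1/\eta}=\epsilon^{-O(\log K)}.\]

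Put $r=\log(6/\epsilon)$. It remains to give a second construction, with $\log[A:H]=O(\log K+r^2)$. Let $\tau=\eta/100$ and $\rho=(1+\tau)/(1-\tau)$. As in \cite{neumann,DMS}, consider
\begin{equation}\label{A0}
A_0=\{a\in A\mid|a^G|\le2/\epsilon\}.
\end{equation}
From $\epsilon\le\pr(A,G)\le|A_0|/|A|+\epsilon/2$ we get $|A_0|\ge\epsilon|A|/2$, and hence $|A_0A_0^{-1}|\le(2K/\epsilon)|A_0|$. Let $(X,Y)$ be a $\tau$-minimal pair in $A_0$. By Lemma \ref{minimal}(a),
\[\HH(Y)\ge\log|A|-O(\log K+r).\]
Apply Lemma \ref{cent} to $X$, noting that $\theta\ge\epsilon/2$. We obtain a subgroup $T$ of index at most $6/\epsilon$ on which $\log(1/p(y))$ has average at most $r$. Lemma \ref{minimal}(c), for the conjugation action and $\omega=\xi=y$, then gives
\begin{equation}\label{conjent}
\frac1{|T|}\sum_{y\in T}\HH(YyY^{-1})\le\rho r.
\end{equation}

We next make two random conjugates nearly independent by conditioning on several others. This is a known device in the study of correlated variables; see, for example, \cite{RT}. Let $g_1,g_2,\dots$ be uniform elements of $T$, independent of each other and of $Y$. Put
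\[\xi_i=(g_i,Yg_iY^{-1}),\qquad\mathcal U_k=(YT,\xi_1,\dots,\xi_k),\]
and $h_k=\HH(\xi_{k+1}\mid\mathcal U_k)-\log|T|$. By \eqref{conjent}, $0\le h_k\le\rho r$. By exchangeability,
\[h_k-h_{k+1}=\II(\xi_{k+1};\xi_{k+2}\mid\mathcal U_k).\]
So this mutual information is at most $\tau^3/10$ for some $k\le10\rho r/\tau^3$. For this $k$,
\[\HH(Y\mid\mathcal U_k)\ge\HH(Y)-r-k\rho r\ge\log|A|-d,\]
where $0<d=O(\log K+r^2)$. Since $1/(1+\tau)+2\tau/5<1$, Markov's inequality provides a value of $\mathcal U_k$ conditionally on which
\begin{gather*}
\HH(\xi_{k+1})-\log|T|\le(1+\tau)\rho r,\qquad\II(\xi_{k+1};\xi_{k+2})\le\tau^2/2,\\
\log|A|-\HH(Y)\le5d/\tau.
\end{gather*}
From now on we condition on this value. Then $Y=aW$, where $a$ is fixed and $W$ is a random element of $T$. The elements $g=g_{k+1}$ and $g'=g_{k+2}$ are still uniform, and independent of each other and of $W$.

The elements $\xi=(g,WgW^{-1})$ and $\xi'=(g',Wg'W^{-1})$ of $T\times T$ are the images of $\xi_{k+1}$ and $\xi_{k+2}$ under a fixed bijection. Moreover $\xi$, $\xi'$ and $\xi\xi'$ have the same law $\nu$. Let $S\le T\times T$ be given by Lemma \ref{near}. For $w\in T$ let $\Delta_w=\{(y,wyw^{-1})\mid y\in T\}$, and put
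\[V=\{w\in\supp W\mid\Delta_w\le S\}.\]
If $\Delta_w$ is not contained in $S$, then at most half of it lies in $S$. As $\nu(S)\ge4/5$, it follows that $\PP(W\in V)\ge3/5$.

In particular, $S$ projects onto both factors. So $N=\{x\mid(1,x)\in S\}$ is normal in $T$, and $|S|=|T|\,|N|$. Define $H$ by $H/N=Z(T/N)$; then $[T,H]\le N$. We have $\nu\le1/|T|$ everywhere, and $\nu\le2/(|T|\,|N|)$ on a set of $\nu$-measure at least $1-20\tau$. Therefore
\[(1-20\tau)\log(|N|/2)\le\HH(\nu)-\log|T|\le(1+\tau)\rho r.\]
By the choice of $\tau$ this gives $|N|\le2(6/\epsilon)^{1+\eta}$, and (ii) holds.

All elements of $V$ induce the same automorphism of $T/N$. Hence $aV$ is a subset of $A$ lying in one left coset of $H$. Finally,
\[\log|A|-5d/\tau\le\HH(W)\le\log2+\tfrac35\log|V|+\tfrac25\log|A|.\]
Thus $\log(|A|/|V|)=O(\log K+r^2)$, and Lemma \ref{basic}(b) completes the proof.
\end{proof}

\begin{corollary}\label{normal}
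Under the hypotheses of Theorem \ref{main}, and with a larger $c=c(\eta)$, there are a normal subgroup $T_0$ and a $K^3$-approximate subgroup $B$ of $G$ such that
\begin{enumerate}[(i)]
\item $|A\cap B|\ge K^{-c}\epsilon^{c\min\{\log K,\,\log(1/\epsilon)\}}\max\{|A|,|B|\}$, and
\item $[G:T_0]\le\lfloor c/\epsilon\rfloor!$ and $|[T_0,\langle B\rangle]|\le c\,\epsilon^{-1-\eta}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $H,T$ from the theorem and $A_0$ from \eqref{A0}. Choose $a\in A_0$ with $|A_0\cap aH|\ge\epsilon|A|/(2[A:H])$, and put $B=A^2\cap\langle a,H\rangle$. This is a $K^3$-approximate subgroup by Lemma \ref{basic}(a). It contains $A_0\cap aH$ and has size at most $K|A|$, so (i) holds.

Let $T_0$ be the intersection of the normal cores of $T$ and $C_G(a)$. Its index is at most $([G:T]+|a^G|)!$. The subgroup $[T_0,H]$ is normalized by $T_0$ and $H$, and it is centralized by $a$ because it lies in $T_0$. Both $a$ and $H$ act trivially on $T_0/[T_0,H]$. Hence $[T_0,\langle B\rangle]\le[T_0,H]\le[T,H]$.
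\end{proof}

{\bf Theorem \ref{main2}.} {\it If $A$ is a $K$-approximate subgroup of a finite group $G$ and $\pr(A,A)\ge\epsilon$, then $G$ has a subgroup $C$ such that $[A:C]\le K^{c\log(1/\epsilon)}$, $|C\cap A^2|\ge K^{-c\log(1/\epsilon)}|A|$ and $|C'|\le c\,\epsilon^{-1-\eta}$, where $c$ depends only on $\eta\in(0,1]$.}

\begin{proof}
Proposition \ref{transfer} with $U=A$ gives a subgroup $L_1$ such that $\pr(A,L_1)\ge\epsilon/36$. A second application, with $U=L_1$, gives a subgroup $L_2$ such that $\pr(L_2,L_1)\ge\epsilon_1$, where $\epsilon_1=\epsilon/36^2$. Put $L=L_1\cap L_2$. Then
\[[A:L]\le[A:L_1][A:L_2]\le K^{O(\log(1/\epsilon))},\]
and by \eqref{mono},
\[\pr(L,L)\ge\pr(L,L_1)\ge\pr(L_2,L_1)\ge\epsilon_1.\]
Apply Theorem \ref{groups}(b) to $L$ as a subgroup of itself, and let $C=H$. Since $H\le T$, we have $|C'|\le(3/\epsilon_1)^{1+\eta}$. Moreover,
\[[A:C]\le[A:L]\,(3/\epsilon_1)^{2+1/\eta}\le K^{O(\log(1/\epsilon))}.\]
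The bound on $|C\cap A^2|$ follows from Lemma \ref{basic}(c).
\end{proof}

\section{The sharpness statements}

For an odd prime $p$ and $d\ge1$, let $G(p,d)$ be the Heisenberg group on $\mathbb F_p^{2d}\times\mathbb F_p$, with multiplication
\[(u,z)(v,w)=(u+v,\,z+w+\beta(u,v)),\]
where $\beta(u,v)=\sum_{i=1}^d(u_iv_{i+d}-u_{i+d}v_i)$. Its commutator subgroup has order $p$, and $(u,z)$ commutes with $(v,w)$ exactly when $\beta(u,v)=0$.
\medskip

{\bf Proposition \ref{sharp}.} {\it Let $K\ge16$, $0<\epsilon\le\min\{10^{-7},1/\log K\}$ and $s\ge1$. There is a $K$-approximate subgroup $A$ of a finite group $G$ such that $\pr(A,A)\ge\epsilon$ and $|C\cap A^2|\le3K^{-\log(1/\epsilon)/40}|A|$ for every subgroup $C\le G$ with $|C'|\le s$.}

\begin{proof}
Put $d=\lfloor\log_4K\rfloor-1$ and $n=\lceil\epsilon^{-1/8}\rceil$. Then $\frac15\log K\le d\le1/\epsilon$. Take a prime $p>\max\{s,12dn^2+1\}$ and $G=G(p,d)$. Representing residues by integers of least absolute value, define
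\[A=\{(u,z)\mid|u_i|\le n\text{ for all }i,\ |z|\le2dn^2\}.\]
This set is symmetric and contains $1$.

An element $(u,z)\in A^2$ has $|u_i|\le2n$ and $|z|\le6dn^2$. Choose $f\in\{\pm n\}^{2d}$ so that $v=u-f$ has all $|v_i|\le n$. Then $|z-\beta(f,v)|\le8dn^2$, and so $(u,z)\in(f,t)A$ for some $t\in\{\pm2dn^2,\pm6dn^2\}$. Thus $A^2$ is covered by $4^{d+1}\le K$ left translates of $A$.

For independent uniform integer vectors $u,v\in[-n,n]^{2d}$, the sums $\sum_iu_iv_{i+d}$ and $\sum_iu_{i+d}v_i$ are independent and identically distributed. They have mean $0$ and variance at most $dn^4$. By Chebyshev's inequality, their common law gives mass at least $3/4$ to a set of at most $5\sqrt d\,n^2$ integers. By the Cauchy--Schwarz inequality,
\[\pr(A,A)\ge\frac{(3/4)^2}{5\sqrt d\,n^2}\ge\frac{\epsilon^{3/4}}{36}\ge\epsilon.\]

If $|C'|\le s$, then $C$ is abelian. Its image in $\mathbb F_p^{2d}$ is a totally isotropic subspace, so a vector in this image is determined by a fixed set of at most $d$ of its coordinates. Hence
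\[\frac{|C\cap A^2|}{|A|}\le\frac{(4n+1)^d(12dn^2+1)}{(2n+1)^{2d}(4dn^2+1)}\le3n^{-d}\le3K^{-\log(1/\epsilon)/40}.\qedhere\]
\end{proof}

By Lemma \ref{basic}(c), these subgroups also satisfy $[A:C]\ge\frac13K^{\log(1/\epsilon)/40}$. The remaining bounds are already nearly attained when $A$ is a subgroup.

\begin{example}\label{ex1}
{\rm Let $A=G=G(p,d)$ and $\epsilon=1/p$, so that $\pr(A,G)\ge\epsilon$. If $[T,H]=1$, then the images of $T$ and $H$ in $\mathbb F_p^{2d}$ are orthogonal, and so $[G:T][G:H]\ge p^{2d}$. Since $d$ is arbitrary, any bounds on these indices in terms of $\epsilon$ and $K$ force $|[T,H]|=1/\epsilon$ for large $d$. The case $T=H=C$ gives the same conclusion for $|C'|$. Thus the exponent $1+\eta$ in Theorems \ref{main} and \ref{main2} cannot be replaced with a number less than $1$.}
\end{example}

\begin{example}\label{ex2}
{\rm Let $G=\mathbb F_p^{\,n}\rtimes S_n$, where $n\ge2$ and $S_n$ permutes the coordinates, and let $A$ be the first coordinate subgroup. Then $\pr(A,G)\ge\epsilon=1/n$. Take the prime $p$ large in terms of $n$. A subgroup $H$ with $[A:H]<p$, or with $|A\cap H|>1$, contains $A$. If, moreover, $|[T,H]|<p$, then the image of $T$ in $S_n$ fixes the first coordinate. So $[G:T]\ge1/\epsilon$, and $[G:T]\ge(1/\epsilon)!$ if $T$ is normal. The bounds on the index in Theorem \ref{main} and Corollary \ref{normal} are therefore optimal apart from the value of $c$.}
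\end{example}

\begin{thebibliography}{99}
\bibitem{AKZ} K. Adiprasito, D. Kazhdan, T. Ziegler, On the Schmidt and analytic ranks for trilinear forms, arXiv:2102.03659.
\bibitem{BJ} J. Bennett, E. Jeong, Fourier duality in the Brascamp--Lieb inequality, arXiv:2011.13762.
\bibitem{BL} G. M. Bergman, H. W. Lenstra, Jr., Subgroups close to normal subgroups, J. Algebra 127 (1989), 80--97.
\bibitem{bgt} E. Breuillard, B. Green, T. Tao, The structure of approximate groups, Publ. Math. Inst. Hautes \'Etudes Sci. 116 (2012), 115--221.
\bibitem{CM} A. Cohen, G. Moshkovitz, Structure vs.\ randomness for bilinear maps, Discrete Anal. (2022).
\bibitem{CT} T. M. Cover, J. A. Thomas, Elements of Information Theory, 2nd ed., Wiley, 2006.
\bibitem{DMS} E. Detomi, M. Morigi, P. Shumyatsky, Commuting probability for approximate subgroups of a finite group, arXiv:2404.12891.
\bibitem{DS} E. Detomi, P. Shumyatsky, On the commuting probability for subgroups of a finite group, arXiv:2102.06983.
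\bibitem{eberhard} S. Eberhard, Commuting probabilities of finite groups, Bull. London Math. Soc. 47 (2015), 796--808.
\bibitem{fournier} J. J. F. Fournier, Sharpness in Young's inequality for convolution, Pacific J. Math. 72 (1977), 383--397.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, T. Tao, On a conjecture of Marton, Ann. of Math. 201 (2025), 515--549.
\bibitem{GR} R. M. Guralnick, G. R. Robinson, On the commuting probability in finite groups, J. Algebra 300 (2006), 509--528.
\bibitem{lampert} A. Lampert, Slice rank and analytic rank for trilinear forms, preprint, 2024.
\bibitem{neumann} P. M. Neumann, Two combinatorial problems in group theory, Bull. London Math. Soc. 21 (1989), 456--458.
\bibitem{RT} P. Raghavendra, N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms, 2012.
\bibitem{schlichting} G. Schlichting, Operationen mit periodischen Stabilisatoren, Arch. Math. 34 (1980), 97--99.
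\bibitem{tao} T. Tao, Product set estimates for non-commutative groups, Combinatorica 28 (2008), 547--594.
\bibitem{taoentropy} T. Tao, Sumset and inverse sumset theorems for Shannon entropy, arXiv:0906.4387.
\bibitem{tointon} M. C. H. Tointon, Introduction to Approximate Groups, Cambridge University Press, 2020.
\end{thebibliography}

\end{document}
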